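\documentclass[12pt,leqno]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyr}{"58}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\sw}{\sha_\omega}
\DeclareMathOperator{\Ind}{Ind}
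\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\begin{document}
\title{Hasse principles for multinorm equations with many factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hasse principle can fail for a product of three quadratic norm forms, but it holds for a product of four or more distinct ones. We show that this is a property of arbitrary separable extensions of a global field. If the factors of an \'etale algebra have degree at most $d$, and more than $d^2-d+1$ of them are pairwise linearly disjoint, then its multinorm equations satisfy the Hasse principle and weak approximation. Without any disjointness hypothesis, the whole Brauer--Manin obstruction comes from a subalgebra with $d^{O(\log d)}$ factors. The first bound is optimal up to a constant factor, and the second up to the constant in the exponent. We also determine all failures of the Hasse principle for products of extensions of prime degree, and give an application to polynomials represented by multinorms.
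\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a global field, and let $L=\prod_{i\in I}K_i$ be a finite product of finite separable field extensions of $k$, called the {\it factors} of $L$. For $c\in k^\times$, consider the multinorm equation
\begin{equation}\label{eq}
N_{L/k}(x)=\prod_{i\in I}N_{K_i/k}(x_i)=c.
\end{equation}
The {\it Hasse principle} holds for $L$ if, for every $c$, solubility over all the completions $k_v$ implies solubility over $k$. {\it Weak approximation} holds for $L$ if the solutions over $k$, whenever they exist, are dense in the product of the sets of local solutions.

Both properties can fail, and criteria for their validity have been sought for a long time, partly because of their role in the arithmetic of groups of type $A_n$ (see \cite[\S4]{PR}). The main criteria are of two kinds. Some assume that a factor is cyclic, as in the work of H\"urlimann \cite{H}, of Bayer-Fluckiger, Lee and Parimala \cite{BLP}, and of Lee \cite{L}. Others assume that the factors can be divided into two groups, the compositum of one being linearly disjoint from the Galois closure of the other; see Pollio and Rapinchuk \cite{PoR}, and Demarche and Wei \cite{DW}. Macedo \cite{M} gave variants of the latter condition, and a formula that computes the obstruction for any given $L$ from the Galois group of a splitting field.

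It is proved in \cite{BLP} that the Hasse principle holds for a product of $n\ge4$ distinct quadratic fields, and more generally of $n\ge p+2$ distinct cyclic fields of prime degree $p$. Our first result shows that a large number of factors forces the Hasse principle whatever their Galois groups are.

\begin{main}\label{A}
Let $d\ge2$. Assume that all the factors of $L$ have degree at most $d$, and that more than $d^2-d+1$ of them are pairwise linearly disjoint over $k$. Then the Hasse principle and weak approximation hold for $L$.
\end{main}

Only the fields themselves are assumed to be disjoint, and only two at a time. The bound is sharp for $d=2$. When $d\ge4$ is a power of $2$, the conclusion can fail with $d^2/4$ pairwise linearly disjoint factors (Example \ref{sharpA}).

\medskip\noindent
{\bf Example.} Let $L$ be the product of the fifteen fields $\Q(\sqrt[4]{a})$, where $a>1$ divides $210$. They are pairwise linearly disjoint and $15>13$, so Theorem \ref{A} applies. None of them is Galois, and they cannot be divided into two groups with linearly disjoint composita.

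\medskip
Our second result concerns all \'etale algebras. The failure of the Hasse principle and of weak approximation is measured by a finite abelian group $\sw(L)$, recalled in Sections 1 and 2.

\begin{main}\label{B}
Assume that all the factors of $L$ have degree at most $d$, where $d\ge2$. Then $L$ has a $k$-subalgebra $L_0$ with at most $d^{\,4\log_2d+5}$ factors such that the norm $N_{L/L_0}$ induces an isomorphism
$$\sw(L_0)\simeq\sw(L).$$
In particular, a family $(x_v)$ of local solutions of \eqref{eq} is a limit of global solutions if and only if $(N_{L/L_0}(x_v))$ is a limit of global solutions of $N_{L_0/k}(x)=c$.
\end{main}

Thus, for each $d$, all obstructions are pulled back from algebras of bounded dimension, and hence from finitely many Galois types, however many factors $L$ has. More than $d^{(\log_2d)/2}$ factors can be needed (Example \ref{sharpB}).

For extensions without intermediate fields, called {\it primitive}, we can say more.

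\begin{main}\label{C}
Let $L$ be a product of primitive extensions, and assume that $\sw(L)\ne0$. Then one of the following holds.

{\rm(a)} For some prime $p$, the factors are subfields of degree $p$ of a Galois extension $F/k$ with group $(\Z/p\Z)^2$, and at least three of them are distinct.

{\rm(b)} Some factor is not Galois, all such factors have the same Galois closure, and this closure contains the remaining factors.

If all the factors have prime degree, then only {\rm(a)} occurs.
\end{main}

In case (a), the Hasse principle fails exactly when all the local degrees of $F$ are at most $p$ (\cite[\S8]{BLP}). These are therefore the only failures among products of extensions of prime degree. In \cite{BLP}, this question is treated for factors of one prime degree, at least one of which is cyclic.

Finally, we replace the constant $c$ by a polynomial.

\begin{main}\label{D}
There is an absolute constant $C$ with the following property. Let $k$ be a number field, and let $P\in k[t]$ be a nonzero polynomial with $m$ distinct monic irreducible factors, all of degree at most $3$. Assume that the factors of $L$ have degree at most $d$, where $d\ge2$, and that $n$ of them are pairwise linearly disjoint, with
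$$n>\max\bigl(d^2-d+1,\ Cd(m+1)^3\bigr).$$
If $P$ has an irreducible cubic factor, assume also that these $n$ fields are abelian over $k$. Then the variety $N_{L/k}(x)=P(t)\ne0$ satisfies the Hasse principle and weak approximation.
\end{main}

Over $\Q$, norm equations with split $P$ are treated by Browning and Matthiesen \cite{BM}, and conic bundles with one additional imaginary quadratic factor by Achenjang and Woo \cite{AW}. Theorem \ref{D} combines Theorem \ref{A} with a sieve of small dimension. The idea of this sieve is due to Irving \cite{Ir} and Shute \cite{Sh}, who work over $\Q$; Shute already allows arbitrarily many factors of degree at most $3$, for suitable norm forms. We prove the version over number fields that we need. The method does not reach irreducible factors of degree $4$ or more.

The starting point of Theorems \ref{A} and \ref{B} is the following observation. An obstruction class defines, for each factor, a monomial representation of the Galois group, and these representations have the same inner products as the corresponding permutation representations. Their sets of irreducible constituents therefore form an intersecting family, to which a theorem of Deza \cite{De} applies.

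Sections 1 and 2 fix the notation and establish this observation. Theorem \ref{A} is proved in Section 3. Section 4 contains a sunflower lemma for subgroups, from which Theorem \ref{B} is deduced in Section 5. Theorems \ref{C} and \ref{D} are proved in Sections 6 and 7.

\section{Notation and basic facts}

\subsection{Representations}
Representations of a profinite group $\Gamma$ are continuous, complex, finite dimensional and unitary. A {\it linear character} is a representation of dimension one. We identify $\Q/\Z$ with the complex roots of unity, and give $\Gamma$ its Haar probability measure.

For open subgroups $H,H'$, the inner product $\langle\Ind_H^\Gamma1,\Ind_{H'}^\Gamma1\rangle$ is the number of double cosets. Hence $HH'=\Gamma$ if and only if no nontrivial irreducible representation $V$ has both $V^H\ne0$ and $V^{H'}\ne0$. In this case we call $H$ and $H'$ {\it independent in} $\Gamma$. For a Galois group, this means that their fixed fields are linearly disjoint.

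\subsection{\'Etale algebras and tori}
Let $k_s$ be a separable closure of $k$, and set $\Gamma=\Gal(k_s/k)$. Given $L=\prod_{i\in I}K_i$, we embed each $K_i$ in $k_s$ and set $H_i=\Gal(k_s/K_i)$. The $\Gamma$-set $\Sigma_L=\Hom_k(L,k_s)$ is the disjoint union of the $\Gamma/H_i$. We write $\Gamma_x$ for the stabilizer of $x\in\Sigma_L$.

Equation \eqref{eq} defines a torsor under the norm one torus $T_L$, whose character group fits into the exact sequence
\begin{equation}\label{seq}
0\to\Z\to\Z[\Sigma_L]\to\hat T_L\to0.
\end{equation}
For a $k$-torus $T$, let $\sha^2_\omega(k,\hat T)$ be the group of classes in $H^2(k,\hat T)$ that vanish at almost all places. We use the following theorem of Voskresenski\u\i\ and Sansuc; see \cite[\S11]{V}, \cite[\S8]{San}, and the introduction of \cite{DW} for global fields.

\begin{theo}\label{VS}
Let $X$ be a torsor under $T$ with points in all completions. The Brauer--Manin pairing
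$$\prod_vX(k_v)\times\sha^2_\omega(k,\hat T)\to\Q/\Z$$
is compatible with equivariant morphisms of torsors, and the closure of $X(k)$ is the set of points orthogonal to $\sha^2_\omega(k,\hat T)$. This group is finite. It vanishes if and only if all torsors under $T$ satisfy the Hasse principle and weak approximation.
\end{theo}

\section{The group $\sw(L)$}

\subsection{Compatible characters}
Set $U_L=\bigcup_{x\in\Sigma_L}\Gamma_x$. Let $C(L)$ be the group of functions $f:U_L\to\mathbb C^\times$ that are invariant under conjugation by $\Gamma$, and whose restriction to each $\Gamma_x$ is a linear character. We define $\sw(L)$ as the quotient of $C(L)$ by the restrictions of the linear characters of $\Gamma$.

The next proposition is a variant of the descriptions given by Drakokhrust and Platonov \cite{DP} and by Macedo \cite{M}.

\begin{prop}\label{iso}
We have $\sw(L)\simeq\sha^2_\omega(k,\hat T_L)$. If $L_0\subset L$ is a subalgebra, then the map $\sw(L_0)\to\sw(L)$ induced by $N_{L/L_0}$ is the restriction of functions.
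\end{prop}

\begin{proof}
Let $\Delta$ be a closed subgroup of $\Gamma$. By Shapiro's lemma, $H^2(\Delta,\Z[\Sigma_L])$ is the group of $\Delta$-equivariant families $(\chi_x)_{x\in\Sigma_L}$, where $\chi_x$ is a linear character of $\Delta\cap\Gamma_x$. This description is compatible with restriction. By a theorem of Tate, $H^3(k,\Z)=0$ (\cite[\S6]{Se}). Hence \eqref{seq} identifies $H^2(k,\hat T_L)$ with the group of $\Gamma$-equivariant families modulo the linear characters of $\Gamma$. The class of $(\chi_x)$ vanishes on $\Delta$ if and only if some linear character of $\Delta$ agrees with $\chi_x$ on $\Delta\cap\Gamma_x$ for every $x$.

Choose a finite quotient $G$ of $\Gamma$ through which the action on $\Sigma_L$ and all the $\chi_x$ factor. Suppose that the class vanishes at almost all places, and let $g\in G$ fix $x$ and $y$. By Chebotarev's theorem, the class vanishes on a decomposition group $\Delta$ whose image in $G$ is generated by $g$. As $\Delta\subset\Gamma_x\cap\Gamma_y$, we get $\chi_x(g)=\chi_y(g)$. So the $\chi_x$ glue to an element of $C(L)$.

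Conversely, suppose that they glue. Almost every decomposition group has cyclic image in $G$. In each Sylow subgroup of this image, the stabilizers of the points of $\Sigma_L$ are totally ordered by inclusion. Extend to the Sylow subgroup the character given on the largest stabilizer. The product of these extensions agrees with all the $\chi_x$, so the class vanishes at that place.

Finally, $N_{L/L_0}$ is dual to the pullback of functions along $\Sigma_L\to\Sigma_{L_0}$. This gives the last assertion.
\end{proof}

\begin{coro}\label{killed}
If $k'/k$ is finite and separable, and $\sw(L\otimes_kk')=0$ over $k'$, then $[k':k]$ kills $\sw(L)$. In particular, the degree of each factor kills $\sw(L)$.
\end{coro}

\begin{proof}
Use restriction and corestriction. For the second statement, note that $\sw$ vanishes for an algebra with a factor of degree one.
\end{proof}

\subsection{The sets attached to an obstruction}
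Let $f\in C(L)$. For $i\in I$, let $A_i=A_i(f)$ be the set of isomorphism classes of irreducible constituents of $\Ind_{H_i}^\Gamma(f|_{H_i})$. Let $r_{ij}$ be the number of factors of $K_i\otimes_kK_j$; note that $r_{ii}\le[K_i:k]$.

\begin{lemma}\label{sets}
{\rm(i)} We have $|A_i|\le r_{ii}$ and $1\le|A_i\cap A_j|\le r_{ij}$. In particular, $|A_i\cap A_j|=1$ if $K_i$ and $K_j$ are linearly disjoint.

{\rm(ii)} The class of $f$ in $\sw(L)$ is trivial if and only if some linear character belongs to all the $A_i$.
\end{lemma}

\begin{proof}
Let $\theta_i$ and $\pi_i$ be the characters of $\Ind_{H_i}^\Gamma(f|_{H_i})$ and $\Ind_{H_i}^\Gamma1$. Both vanish outside $U_L$. Since $f$ is invariant under conjugation, the formula for an induced character gives
$$\theta_i(g)=f(g)\,\pi_i(g)\qquad(g\in U_L).$$
As $|f|=1$, we obtain $\langle\theta_i,\theta_j\rangle=\langle\pi_i,\pi_j\rangle=r_{ij}\ge1$. This proves (i), and (ii) is Frobenius reciprocity.
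\end{proof}

\section{Pairwise linearly disjoint factors}

\subsection{The vanishing theorem}
We first recall the case of Deza's theorem \cite{De} that we need.

\begin{lemma}\label{deza}
Consider a family of sets of size at most $r$, any two of which meet. If $n>r^2-r+1$ of them meet pairwise in exactly one point, then the whole family has a common point.
\end{lemma}

\begin{proof}
Fix one of the $n$ sets. Since $n-1>r(r-1)$, one of its points $a$ lies in at least $r$ of the other $n-1$ sets. We thus have $r+1$ sets that contain $a$ and are otherwise disjoint. A set of size at most $r$ that meets all of them must contain $a$.
\end{proof}

The next lemma will show that the common point is a linear character. The dimension count is the one that bounds the number of mutually unbiased bases (see \cite{WF}).

\begin{lemma}\label{lines}
Let $V$ be an irreducible representation of $\Gamma$ of dimension $m\ge2$. If $n$ pairwise independent open subgroups $H_1,\dots,H_n$ each stabilize a line of $V$, then $n\le m+1$.
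\end{lemma}

\begin{proof}
Let $p_i$ be the orthogonal projection onto a line stable under $H_i$. The translates of this line span $V$, and projections onto linearly independent lines are linearly independent. So the conjugates of $p_i$ span a space of dimension at least $m$, and the conjugates of $p_i-\frac1m\mathrm{id}$ span a representation $E_i$ of dimension at least $m-1$.

The $E_i$ lie in the space of endomorphisms of trace zero, which has no trivial constituent by Schur's lemma. As $E_i$ is generated by a vector fixed by $H_i$, each of its irreducible constituents has a nonzero vector fixed by $H_i$. By independence, no two of the $E_i$ have a common constituent. Their sum is therefore direct, and $n(m-1)\le m^2-1$.
\end{proof}

\begin{theo}\label{vanish}
Set $r=\max_ir_{ii}$ and $d_0=\min_i[K_i:k]$. If $L$ has $n$ pairwise linearly disjoint factors, with
$$n>\max(r^2-r+1,\ d_0+1),$$
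then $\sw(L)=0$.
\end{theo}

\begin{proof}
Let $f\in C(L)$. By Lemmas \ref{sets}(i) and \ref{deza}, some irreducible representation $V$ belongs to all the $A_i(f)$. Then $\dim V\le d_0$, and by Frobenius reciprocity each $H_i$ stabilizes a line of $V$. Since $n>d_0+1$, Lemma \ref{lines} gives $\dim V=1$. We conclude by Lemma \ref{sets}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We have $r\le d$ and $d_0+1\le d+1\le d^2-d+1$. Hence $\sw(L)=0$, and Proposition \ref{iso} and Theorem \ref{VS} apply.
\end{proof}

\subsection{Examples}
Let $Y_i$ be finite groups of linear characters of $\Gamma$, and let $K_i$ be the corresponding abelian extensions. Suppose that we are given cosets $\psi_iY_i$, any two of which meet in exactly one point. Then the $Y_i$ intersect pairwise trivially, so the $K_i$ are pairwise linearly disjoint. The restrictions $\psi_i|_{H_i}$ glue to an element $f\in C(L)$ with $A_i(f)=\psi_iY_i$. If the cosets have no common point, then $\sw(L)\ne0$. Note that every finite $\F_2$-vector space embeds in $\Hom(\Gamma,\{\pm1\})$.

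\begin{example}\label{sharpA}
Let $q\ge2$ be a power of $2$. We work in the direct sum of $\F_q^3$ and the $\F_2$-vector space with basis $(e_a)_{a\in\F_q}$. For $a,b\in\F_q$, the set $Z_{a,b}=\{(x,ax,ax^2+bx):x\in\F_q\}$ is a subgroup. Hence
$$A_{a,b}=\bigl((0,b,0)+Z_{a,b}\bigr)\cup\bigl(e_a+Z_{a,b}\bigr)$$
is a coset of a subgroup of order $2q$. Its first half is the set of points $(x,y,xy)$ with $y=ax+b$. If $a\ne a'$, then $A_{a,b}$ and $A_{a',b'}$ meet only in the point given by the intersection of the two lines. If $b\ne b'$, then $A_{a,b}\cap A_{a,b'}=\{e_a\}$. There is no common point. Setting $d=2q$, we obtain $d^2/4$ pairwise linearly disjoint extensions of degree $d$ whose product has $\sw(L)\ne0$.
\end{example}

\begin{example}
Theorem \ref{A} needs a bound on the degree of every factor. Let $Y\ne1$ be a finite group of characters of order dividing $2$, and let $\psi\notin Y$ be a quadratic character. Take the cosets $\{1,\psi y\}$ for $y\in Y$, and the coset $\psi Y$. They give $|Y|$ quadratic fields and one field of degree $|Y|$, pairwise linearly disjoint, with $\sw(L)\ne0$.
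\end{example}

\section{A sunflower lemma for subgroups}

In this section $\Gamma$ is any profinite group, and $d,t\ge2$ are integers. A {\it $t$-sunflower} is a set of $t$ open subgroups that are pairwise independent in some open subgroup containing them. In terms of fields, it is a set of $t$ extensions that are pairwise linearly disjoint over a common subfield.

\begin{theo}\label{sunflower}
Every set of more than $(32td^2)^{\log_2d}$ open subgroups of index at most $d$ contains a $t$-sunflower.
\end{theo}

We follow the induction of Erd\H os and Rado \cite{ER}; for vector spaces, see Ihringer and Kupavskii \cite{IK}. The new difficulty is that two subgroups which are not independent may still generate $\Gamma$. We overcome it by counting spaces of fixed vectors, using random tuples as one does in the theory of subgroup growth.

\begin{lemma}\label{fixed}
Let $V$ be an irreducible representation of $\Gamma$, and let $e\ge2$. There are at most $2e^{\log_2e+2}$ nonzero subspaces of the form $V^H$ with $H$ open of index at most $e$.
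\end{lemma}

\begin{proof}
Let $H$ have index at most $e$, with $V^H\ne0$. Then $\dim V\le e$. Let $W$ be a subspace orthogonal to $V^H$, and let $p$ be the orthogonal projection onto $W$. For $h\in H$, computing in an orthonormal basis of $W$ that extends a basis of $W\cap V^h$ gives
$$\operatorname{Re}\Tr(ph)\ge2\dim(W\cap V^h)-\dim W.$$
The average of $h$ over $H$ is the projection onto $V^H$, so the average of $\Tr(ph)$ is zero. Hence the average of $\dim(W\cap V^h)$ is at most $\frac12\dim W$.

Set $s=\lceil\log_2e\rceil+1$, and choose $h_1,\dots,h_s\in H$ independently at random. Applying the above $s$ times, we see that the codimension of $V^H$ in $V^{h_1}\cap\dots\cap V^{h_s}$ has average at most $e/2^s\le\frac12$. So the tuples whose common fixed space is exactly $V^H$ form a subset of $\Gamma^s$ of measure at least $\frac12e^{-s}$. Distinct subspaces give disjoint subsets, so there are at most $2e^s$ of them.
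\end{proof}

\begin{lemma}\label{cover}
Let $\mathcal H$ be a set of proper open subgroups of index at most $d$, no $t$ of which are pairwise independent in $\Gamma$. Then there is a set $\mathcal M$ of proper open subgroups of index at most $d$ such that every member of $\mathcal H$ is contained in a member of $\mathcal M$, and such that, for each $e\ge2$, at most $2td\,e^{\log_2e+2}$ members of $\mathcal M$ have index at most $e$.
\end{lemma}

\begin{proof}
Choose a maximal pairwise independent subset of $\mathcal H$. Let $\mathcal R$ be the set of nontrivial irreducible representations having a nonzero vector fixed by one of its members. Then $|\mathcal R|\le td$.

For every $H\in\mathcal H$ there is $V\in\mathcal R$ with $V^H\ne0$. For members of the chosen subset this holds because they are proper, and for the others it follows from maximality. Let $M$ be the pointwise stabilizer of $V^H$. Then $H\subset M\ne\Gamma$ and $V^M=V^H$. Let $\mathcal M$ be the set of the groups so obtained. Each of them is determined by $V$ and $V^M$, so Lemma \ref{fixed} gives the bound.
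\end{proof}

\begin{proof}[Proof of Theorem \ref{sunflower}]
Set $Q=32td^2$. We claim that for real $x$ with $1\le x\le d$, in any profinite group, a set of open subgroups of index at most $x$ with no $t$-sunflower has at most $Q^{\log_2x}$ members. This is clear for $x<2$, and we use induction on $\lfloor\log_2x\rfloor$.

Apply Lemma \ref{cover} to the proper members of the set. Let $2\le e\le x$, and put $\ell=\log_2e\ge1$. The number of $M\in\mathcal M$ of index $e$ is at most
$$2td\,e^{\ell+2}\le(2td)^\ell d^\ell4^\ell=e^{-2}Q^\ell.$$
By induction, each such $M$ contains at most $Q^{\log_2x-\ell}$ members of the set. The total number of members is thus at most
$$1+Q^{\log_2x}\sum_{e\ge2}e^{-2}\le Q^{\log_2x}.\qedhere$$
\end{proof}

\section{The general case}

We return to $\Gamma=\Gal(k_s/k)$, and show that a large sunflower of factors can be replaced by its common subfield.

\begin{lemma}\label{generate}
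Let $H_1,\dots,H_t$ be pairwise independent in a profinite group $H$, and let $W\subset H$ be an open subgroup of index less than $t$. A linear character $\eta$ of $W$ that is trivial on every $W\cap H_i$ is trivial.
\end{lemma}

\begin{proof}
By Mackey's formula, $\Ind_W^H\eta$ shares a constituent with each $\Ind_{H_i}^H1$. It has fewer than $t$ constituents, so one of them occurs for two values of $i$. This constituent is trivial by independence, and hence $\eta=1$.
\end{proof}

\begin{prop}\label{pluck}
Let $d\ge2$ and $t=d^2$. Let $L=K_1\times\dots\times K_t\times L'$, where $L'$ may be absent, and assume that all factors have degree at most $d$. Suppose that $K_1,\dots,K_t$ contain an extension $F$ of $k$, and are pairwise linearly disjoint over $F$. Embed $F$ diagonally in $K_1\times\dots\times K_t$. Then the restriction map $C(F\times L')\to C(L)$ is bijective.
\end{prop}

\begin{proof}
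Set $H=\Gal(k_s/F)$. Injectivity follows from $H=H_1H_2$.

Let $f\in C(L)$. The factors of the $F$-algebra $L\otimes_kF$ have degree at most $d$, and include $K_1,\dots,K_t$. The restriction of $f$ to $H\cap U_L$ belongs to $C(L\otimes_kF)$. By Theorem \ref{vanish} over $F$, there is a linear character $\psi$ of $H$ that agrees with $f$ on $H\cap U_L$.

For $g\in\Gamma$, define a character of $gHg^{-1}$ by $\psi_g(h)=\psi(g^{-1}hg)$. Since $f$ is invariant under conjugation, $\psi_g$ agrees with $f$ on $gHg^{-1}\cap U_L$. The group $W=H\cap gHg^{-1}$ has index at most $[F:k]\le d<t$ in $H$, and $\psi/\psi_g$ is trivial on each $W\cap H_i$ for $i\le t$. By Lemma \ref{generate}, we have $\psi=\psi_g$ on $W$. Conjugating, we see that any two of the $\psi_g$ agree wherever both are defined. Hence $f$ and the $\psi_g$ glue to an element of $C(F\times L')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
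Among the subalgebras $L_0\subset L$ for which $C(L_0)\to C(L)$ is bijective, choose one with as few factors as possible. Each of its factors embeds in a factor of $L$, so has degree at most $d$. No two of them are isomorphic, since replacing $K\times K$ by its diagonal does not change $C(L_0)$. The corresponding subgroups of $\Gamma$ are therefore distinct. By Proposition \ref{pluck} and minimality, they contain no $d^2$-sunflower. By Theorem \ref{sunflower}, their number is at most
$$(32d^4)^{\log_2d}=d^{\,4\log_2d+5}.$$
The map $\sw(L_0)\to\sw(L)$ is an isomorphism by the choice of $L_0$. The last assertion follows from Proposition \ref{iso} and Theorem \ref{VS}.
\end{proof}

We also note that an obstruction forces a fixed proportion of the factors to share a subfield.

\begin{coro}
Let $L$ have $n$ factors, all of degree at most $d$, and assume that $\sw(L)\ne0$. Then some extension $F\ne k$ of $k$ is contained in at least $n/(2d^{\log_2d+5})$ of the factors.
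\end{coro}

\begin{proof}
No factor is equal to $k$. By Theorem \ref{vanish}, we may apply Lemma \ref{cover} with $t=d^2$, and we take $e=d$.
\end{proof}

\begin{example}\label{sharpB}
Let $d=2^r$, and choose a surjection $\Gamma\to\F_2^{2r}$. Let $q$ be the quadratic form $x_1y_1+\dots+x_ry_r$. Let the $H_i$ be the inverse images of the maximal totally isotropic subspaces for the polar form of $q$, which is alternating. They are normal of index $d$, they cover $\Gamma$, and their number is
$$\prod_{j=1}^r(2^j+1)>d^{(\log_2d)/2}.$$
Let $L$ be the product of their fixed fields. The function $f=(-1)^q$ on $U_L=\Gamma$ belongs to $C(L)$.

Suppose that $L_0\subset L$ and that $\sw(L_0)\to\sw(L)$ is surjective. Then $f\in C(L_0)$. So $f$ is multiplicative on each $\Gamma_y$ with $y\in\Sigma_{L_0}$, and the image of $\Gamma_y$ is totally isotropic for the polar form. Each $H_i$ is contained in some $\Gamma_y$, and by maximality is equal to it. Hence $L_0$ has as many factors as $L$.
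\end{example}

\section{Products of primitive extensions}

In this section the $H_i$ are maximal subgroups of $\Gamma$. Let $N_i$ be the largest normal subgroup of $\Gamma$ contained in $H_i$. If $K_i/k$ is Galois, then it is cyclic of prime degree. If it is not, then a linear character of $\Gamma$ is determined by its restriction to $H_i$.

The following lemma is a special case of \cite[Theorem 1]{DW}.

\begin{lemma}\label{two}
Let $f\in C(L)$. If $N_j\not\subset N_i$, then some linear character $\psi_{ij}$ of $\Gamma$ agrees with $f$ on $H_i$ and on $H_j$.
\end{lemma}

\begin{proof}
We have $N_j\not\subset H_i$, so $\Gamma=H_iN_j$. Since $f|_{N_j}$ is invariant under $\Gamma$, the formula $\psi_{ij}(hn)=f(h)f(n)$, for $h\in H_i$ and $n\in N_j$, defines a linear character. It agrees with $f$ on $H_j=(H_i\cap H_j)N_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $f\in C(L)$ have nontrivial class.

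Suppose first that all the factors are Galois. By Corollary \ref{killed}, they have the same prime degree $p$. As $\Gamma/H_i$ is cyclic, the invariant character $f|_{H_i}$ extends to $\Gamma$. So $A_i=A_i(f)$ is a coset of the character group $Y_i$ of $K_i/k$, which has order $p$. By Lemma \ref{sets}, these cosets meet pairwise and have no common point. In particular, at least three of the $Y_i$ are distinct.

Say $Y_1\ne Y_2$. Multiplying $f$ by a linear character, we may assume that $A_1=Y_1$ and $A_2=Y_2$. A coset $A_i$ not containing $1$ meets $Y_1$ and $Y_2$ in two distinct points, and so lies in $Y_1Y_2$. There is at least one such coset. A coset containing $1$ meets it in a second point of $Y_1Y_2$, and so also lies in $Y_1Y_2$. Thus all the factors are contained in $K_1K_2$, and (a) holds.

Suppose next that some factor is not Galois. Among such factors choose $K_1$ with $N_1$ minimal, and set $J=\{i\in I:N_i=N_1\}$. For $j\notin J$ we have $N_j\not\subset N_1$. Indeed, this follows from minimality if $K_j$ is not Galois; if $K_j$ is Galois, an inclusion would give $H_j=H_1$.

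Assume that (b) fails. Then there is $j_0\notin J$ such that either $K_{j_0}$ is not Galois, or $N_1\not\subset H_{j_0}$. In both cases, a linear character of $\Gamma$ is determined by its restrictions to $H_{j_0}$ and $N_1$. Consider the characters $\psi_{ij}$ of Lemma \ref{two}, for $i\in J$ and $j\notin J$. As $K_i$ is not Galois, $\psi_{ij}$ does not depend on $j$. As $\psi_{ij_0}$ agrees with $f$ on $H_{j_0}$ and $N_1$, it does not depend on $i$. So one linear character agrees with $f$ on all the $H_i$, a contradiction.

Finally, suppose that (b) holds and that all the degrees are prime. They are equal to one prime $p$, by Corollary \ref{killed}. Let $E$ be the common Galois closure, and let $k'$ be the fixed field of a Sylow $p$-subgroup of $\Gal(E/k)\subset S_p$. Then $E/k'$ is cyclic of degree $p$, and $L\otimes_kk'$ is a product of copies of $k'$ and $E$. An invariant character extends along a cyclic quotient, so $\sw(L\otimes_kk')=0$. Hence $\sw(L)$ is killed by the coprime integers $p$ and $[k':k]$, a contradiction.
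\end{proof}

\section{Polynomials represented by multinorms}

In this section $k$ is a number field of degree $e$, with ring of integers $\cO$. We write $|\fa|$ for the absolute norm of an ideal $\fa$.

\subsection{Reduction to a sieve problem}
Let $a_2,\dots,a_r$ be algebraic integers of degree at most $3$ over $k$, no two of them conjugate over $k$. For $y=(\lambda,\mu)\in\cO^2$, set
$$\ell_1(y)=\mu,\qquad\ell_j(y)=\lambda-a_j\mu\quad(2\le j\le r).$$
Set $k_1=k$, $k_j=k(a_j)$ for $j\ge2$, and $n_j=[k_j:k]$. For each $j$, let $E_j/k_j$ be a finite Galois extension with group $G_j$, abelian if $n_j=3$. Let $B_j\subset G_j$ be stable under conjugation, and set $\delta_j=|B_j|/|G_j|$. A prime of $k_j$ that is unramified in $E_j$ and has degree one over $k$ is {\it bad} if its Frobenius lies in $B_j$, and {\it good} otherwise.

\begin{prop}\label{sieve}
There is an absolute constant $c_0>0$ with the following property. Assume that $\delta_j\le c_0r^{-3}$ for all $j$. Let $S$ be a sufficiently large finite set of places of $k$, and let $W_v\subset k_v$ be nonempty and open for $v\in S$. Then there is $y=(\lambda,\mu)\in\cO^2$, with all $\ell_j(y)\ne0$ and $\lambda/\mu\in W_v$ for $v\in S$, such that no $\ell_j(y)$ is divisible by a bad prime of $k_j$ outside $S$.
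\end{prop}

\begin{proof}[Proof of Theorem \ref{D}]
After scaling $t$, the roots of $P$ are algebraic integers. Take $r=m+1$, and let the $a_j$ consist of one root of each irreducible factor. Let $K_1,\dots,K_n$ be the pairwise linearly disjoint factors, let $E$ be the Galois closure of their compositum, and set $E_j=Ek_j$. Then $G_j$ is a subgroup of index at most $3$ of $\Gal(E/k)$. Let $B_j$ consist of its elements that have no fixed point on any $\Gamma/H_i$ with $i\le n$.

The functions $[K_i:k]\,1_{H_i}$ on $\Gamma$, for $i\le n$, are pairwise uncorrelated, with mean $1$ and variance at most $d$. By Chebyshev's inequality, their sum vanishes on a set of measure at most $d/n$. Hence $\delta_j\le3d/n$, and Proposition \ref{sieve} applies if $C=3/c_0$.

Suppose we are given local points $(t_v,x_v)$ for all $v$, to be approximated on a finite set $S$. Enlarge $S$ so that Proposition \ref{sieve} applies, and so that outside $S$ the algebra $L$ is unramified and the leading coefficient of $P$ is a unit. The projection to the $t$-line is smooth. So each $t_v$ has a neighbourhood $W_v$ over which every fibre has a point close to $x_v$. Let $t=\lambda/\mu$ be given by the proposition.

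Let $v\notin S$. If $P(t)$ is a unit at $v$, then it is a local norm. Otherwise, either $v$ divides $\mu$, or $t$ is congruent to some $a_j$ modulo a prime of $k_j$ over $v$. In both cases a prime of degree one over $v$ divides some $\ell_j(y)$. This prime is good, so $L\otimes_kk_v$ has a factor $k_v$, and again $P(t)$ is a local norm. The fibre over $t$ thus has points everywhere locally, and Theorem \ref{A} gives the required rational point.
\end{proof}

\subsection{Preliminaries for the sieve}
Below, the constants in $\ll$ and $O$ are absolute, and the estimates hold once a parameter $Y$ is large enough in terms of the data. The constants in $\ll_*$ may depend on everything except $Y$. We put $\delta=c_0r^{-3}$ and $\Delta=\sum_j\delta_j$, and take $c_0<\frac12$, so that $\Delta<\frac12$.

Let $S$ contain the infinite places, the primes ramified in some $E_j$, the primes dividing the discriminant of the product of the minimal polynomials of the $a_j$, and all primes of norm less than a bound $q_0$. From now on $\fp$ denotes a prime of $k$ outside $S$, and $q=|\fp|$.

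Each prime of $k_j$ of degree one over $\fp$ defines a line $\ell_j\equiv0$ in $(\cO/\fp)^2$. These lines, for all $j$, are distinct. Let $b(\fp)$ be the total number of bad ones, and $u_j(\fp)$ the number of good ones coming from $k_j$. Let $\Omega(\fp)$ be the union of the origin and the bad lines, and let $\Omega_j(\fp)$ be its union with these $u_j(\fp)$ good lines. Their densities in $(\cO/\fp)^2$ are
$$g(\fp)=\frac{b(\fp)}q+O\Bigl(\frac r{q^2}\Bigr),\qquad g_j(\fp)=\frac{b(\fp)+u_j(\fp)}q+O\Bigl(\frac r{q^2}\Bigr).$$
We take $q_0\ge100r$ so large that $\sum_\fp r^2/q^2\le1$ and that, by Chebotarev's theorem in the form of Mertens,
\begin{equation}\label{mertens}
\prod_{w\le q<z}(1-g(\fp))^{-1}\ll\Bigl(\frac{\log z}{\log w}\Bigr)^{\Delta},\quad
\prod_{w\le q<z}\Bigl(1+\frac{u_j(\fp)}q\Bigr)\ll\Bigl(\frac{\log z}{\log w}\Bigr)^{1-\delta_j}
\end{equation}
for $2\le w\le z$. The reverse inequalities hold when $w$ is large.

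In particular, $g$ and $g_j$ have sieve dimension at most $2$, with an absolute constant. The fundamental lemma of the sieve (\cite[\S6.5]{FI}) therefore gives an absolute $s\ge1$ with the following property. For any set of primes $\fp$ of norm less than $z$, there are upper and lower bound sieve weights, bounded by $1$ and supported on squarefree $\fd$ with $|\fd|\le z^s$, whose main terms lie between $\frac12$ and $2$ times the product of the $1-g(\fp)$ over that set. The same holds for $g_j$. The proof of the lemma is combinatorial, and applies unchanged to prime ideals ordered by norm.

By weak approximation, choose $y_0=(\lambda_0,\mu_0)\in\cO^2$ with all $\ell_j(y_0)\ne0$ and $\lambda_0/\mu_0\in W_v$ for $v\in S$. Let $\ff$ be a large power of the product of the finite primes in $S$. Let $\omega\ge0$ be a nonzero smooth function on $(k\otimes_\Q\mathbb R)^2$, supported in a small neighbourhood of $y_0$. For large $\tau$, set $Y=\tau^e$. We consider only points $y\equiv y_0\pmod\ff$, and define the {\it weight} $\wt$ of a set as the sum of $\omega(y/\tau)$ over such points of the set. Put
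$$A=\frac{Y^2}{\operatorname{covol}(\ff\cO^2)}\int\omega.$$

For suitable $\ff$ and $\omega$, every $y$ of positive weight has $\lambda/\mu\in W_v$ for $v\in S$, and all $\ell_j(y)\ne0$. Moreover, $\ell_j(y)/\ell_j(y_0)$ is close to $1$ at the finite places above $S$, and positive at the real places. Let $\fb_j(y)$ be the part prime to $S$ of the ideal generated by $\ell_j(y)$. Then $|\fb_j(y)|\ll_*Y^{n_j}$. If $G_j$ is abelian, Artin reciprocity shows that the Artin symbol of $\fb_j(y)$ is an element $\sigma_j\in G_j$ independent of $y$.

An ideal of $k_j$ is {\it admissible} if its prime factors are outside $S$, have degree one over $k$, and lie over distinct primes of $k$. Let $\fa_j$ be admissible ideals of the $k_j$, and let $\fc$ be a squarefree ideal of $\cO$ prime to $S$. Assume that $\fc$ and the $N_{k_j/k}(\fa_j)$ are pairwise coprime. Then
$$\Lambda=\{y\in\fc\cO^2:\fa_j\mid\ell_j(y)\text{ for all }j\}$$
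is an $\cO$-submodule of $\cO^2$ of index $D=|\fc|^2\prod_j|\fa_j|$.

\begin{lemma}\label{level}
Let $0<\eta<1$. Summing over the $(\fc,\fa_1,\dots,\fa_r)$ with $D\le Y^{2-\eta}$, and with $|\fa_j|\le Y^{1-\eta}$ whenever $n_j=1$, we have
$$\sum\bigl|\wt(\Lambda)-A/D\bigr|\ll_*Y^{2-\eta/2}.$$
\end{lemma}

\begin{proof}
The points counted by $\wt(\Lambda)$ form a coset of $\ff\Lambda$. Let $\mathfrak n$ be the determinant ideal of $\Lambda$, which has norm $D$, and let $\mathfrak D$ be the different of $k$. For the pairing $\Tr_{k/\Q}\det(y,y')$, the dual lattice of $\ff\Lambda$ is $(\mathfrak D\ff\mathfrak n)^{-1}\Lambda$. By Minkowski's theorem, $\mathfrak D\ff\mathfrak n$ has a nonzero element whose conjugates are all $\ll_*D^{1/e}$. Multiplication by this element embeds the dual lattice in $\Lambda$. For $D_0\le D<2D_0$ and $R=D_0^{1/e}/\tau$, Poisson summation thus gives
$$\bigl|\wt(\Lambda)-A/D\bigr|\ll_*\frac{Y^2}{D_0}\sum_{0\ne y\in\Lambda}\Bigl(1+\frac{\|y\|}R\Bigr)^{-2e-1}.$$

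Let $\kappa>0$ be small. By the divisor bound, a vector $y$ with all $\ell_j(y)\ne0$ lies in $\ll_*\|y\|^\kappa$ of our lattices. If $y\ne0$ and $\ell_j(y)=0$, then $n_j=1$ and no other form vanishes at $y$. Such a vector lies in $\ll_*\|y\|^\kappa Y^{1-\eta}$ of the lattices, and these vectors belong to at most $r$ fixed lattices of rank $e$. As $R\le\tau$ and $R^e=D_0/Y$, the range $D_0\le D<2D_0$ contributes
$$\ll_*\tau^\kappa\frac{Y^2}{D_0}\bigl(R^{2e}+Y^{1-\eta}R^e\bigr)=\tau^\kappa\bigl(D_0+Y^{2-\eta}\bigr).$$
Summing over dyadic $D_0$ proves the lemma.
\end{proof}

We will sieve the set of $y$ with $\fm\mid\ell_j(y)$, for admissible $\fm$, by primes not dividing $N_{k_j/k}(\fm)$. The indicator of $\Omega(\fp)$ is the sum of the indicators of its lines and $1-b(\fp)$ times that of the origin; there is a similar formula for $\Omega_j(\fp)$. So the condition attached to a sieve modulus $\fd$ is a combination of lattices $\Lambda$ of index at most $|\fm||\fd|^2$, with main term $Ag(\fd)/|\fm|$ or $Ag_j(\fd)/|\fm|$. For any $\kappa>0$, the coefficients are $\ll_*Y^\kappa$, and each lattice arises from $\ll_*Y^\kappa$ pairs $(\fm,\fd)$. Hence, when these lattices are in the range of Lemma \ref{level}, the sum of all remainder terms is $\ll_*Y^{2-\eta/4}$.

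\subsection{Proof of Proposition \ref{sieve}}
Set $z=Y^{1/(10s)}$ and $V=\prod_{q<z}(1-g(\fp))$. Then $V\gg1/\log Y$, so the remainders just described are $o(AV)$. Let $\mathcal S$ be the set of $y$ that lie in no $\fp\cO^2$, and whose reduction lies outside $\Omega(\fp)$ whenever $q<z$. The nonzero $y$ lying in some $\fp\cO^2$ with $q\ge z$ have weight $\ll_*Y^2/z$. The lower bound sieve therefore gives
\begin{equation}\label{lower}
\wt(\mathcal S)\ge AV/3.
\end{equation}
For $y\in\mathcal S$ of positive weight, the ideals $\fb_j(y)$ are admissible and have no bad prime factor of norm less than $z$.

Fix $j$, and let $0<\varepsilon<1/(40s)$. Set $D_j=Y^{n_j-\varepsilon}$ if $n_j\le2$, and $D_j=Y^{3/2}$ if $n_j=3$. We bound the weight of the $y\in\mathcal S$ for which a bad prime $\fP$ divides $\fb_j(y)$.

\medskip\noindent
{\it The range $z\le|\fP|\le D_j$.} For each $\fP$, sieve the $y$ with $\fP\mid\ell_j(y)$ by the $\Omega(\fp)$ with $q<z_1=Y^{\varepsilon/(4s)}$. Lemma \ref{level} applies with $\eta=\varepsilon/2$. The sum of $1/|\fP|$ over the bad primes in this range is at most $\delta_j\log(20s)+o(1)$. By \eqref{mertens}, the total weight is
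\begin{equation}\label{medium}
\ll\delta A\prod_{q<z_1}(1-g(\fp))\ll\frac\delta\varepsilon AV.
\end{equation}

\medskip\noindent
{\it The range $|\fP|>D_j$.} Write $\fb_j(y)=\fm\fP$. Then $|\fm|\le M$, where $M=Y^{2\varepsilon}$ if $n_j\le2$, and $M=Y^{8/5}$ if $n_j=3$. The ideal $\fm$ is admissible and has no bad prime factor of norm less than $z$. If $n_j=3$, its Artin symbol lies in $\sigma_jB_j^{-1}$.

If $q<z$ and $\fp\nmid N_{k_j/k}(\fm)$, then $y$ avoids $\Omega_j(\fp)$. Apply the upper bound sieve for each $\fm$, using Lemma \ref{level} with $\eta=1/5$. The total weight is at most $2AV_j\sum_\fm h(\fm)+o(AV)$, where
$$V_j=\prod_{q<z}(1-g_j(\fp))\ll V\prod_{q<z}\Bigl(1+\frac{u_j(\fp)}q\Bigr)^{-1}$$
and
$$h(\fm)=\frac1{|\fm|}\prod_{\fp\mid N_{k_j/k}(\fm),\ q<z}(1-g_j(\fp))^{-1}.$$

In the main term, we weaken the condition $|\fm|\le M$ to the condition that all prime factors of $\fm$ have norm at most $M$. If the Artin symbol is ignored, the sum becomes an Euler product $\Pi$ over the $\fp$ with $q\le M$. Its factors are $1+u_j(\fp)/q+O(r^2/q^2)$ for $q<z$, and at most $1+3/(q-1)$ for $q\ge z$.

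If $n_j\le2$, then $M<z$, and the reverse inequality in \eqref{mertens} gives
\begin{equation}\label{large2}
V_j\Pi\ll V\Bigl(\frac{\log M}{\log z}\Bigr)^{1-\delta_j}\ll\varepsilon^{1/2}V.
\end{equation}

If $n_j=3$, then $V_j\Pi\ll V$, since $\log M/\log z=16s$. We detect the Artin symbol by the characters $\chi$ of $G_j$. The product $\Pi_\chi$ twisted by $\chi$ satisfies
$$|\Pi_\chi|\ll\Pi\exp\Bigl(-\sum_{\mathfrak Q}\frac{1-\operatorname{Re}\chi(\mathfrak Q)}{|\mathfrak Q|}\Bigr),$$
where $\mathfrak Q$ runs over the good primes of $k_j$ outside $S$ of norm less than $z$. If $\chi\ne1$, some element outside $B_j$ is not in the kernel of $\chi$, because $\delta_j<\frac12$. By Chebotarev's theorem the sum tends to infinity, so $\Pi_\chi=o(\Pi)$. By orthogonality of characters,
\begin{equation}\label{large3}
V_j\sum_\fm h(\fm)\le(\delta_j+o(1))V_j\Pi\ll\delta V.
\end{equation}

\medskip
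By \eqref{medium}, \eqref{large2} and \eqref{large3}, the $y\in\mathcal S$ for which some $\fb_j(y)$ has a bad prime factor have weight
$$\ll r\bigl(\delta/\varepsilon+\varepsilon^{1/2}\bigr)AV.$$
Take $\varepsilon=c_1r^{-2}$. The last expression becomes $(c_0/c_1+c_1^{1/2})AV$. Choosing first $c_1$ and then $c_0$ as small absolute constants, we make this weight less than $AV/4$. By \eqref{lower}, some $y\in\mathcal S$ of positive weight remains, and it has the required properties. \qed

\end{document}
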